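\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\gap}{gap}

\title{Distinct distances on two lines: a one-page elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $m$ points on one line and $n\ge m$ points on another, the lines being neither parallel nor orthogonal. We show that there are at least $m\sqrt n/40$ distinct distances between the two sets. This implies the theorem of Sharir, Sheffer and Solymosi for all $m$ and $n$. For $m=n$ it gives the best known bound, $\Omega(n^{3/2})$, due to Solymosi and Zahl. The proof uses no incidence theorem. It needs only a telescoping sum, inclusion--exclusion, and the fact that a quadratic has at most two roots.
\end{abstract}

\section{Introduction}

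Throughout, $\ell_1$ and $\ell_2$ are lines in $\R^2$ that are neither parallel nor orthogonal. The sets $A\subset\ell_1$ and $B\subset\ell_2$ have $m\ge1$ and $n\ge1$ points respectively, and $D$ is the number of distinct distances between a point of $A$ and a point of $B$. All implied constants are absolute.

\paragraph{Previous results.}
Purdy conjectured that $D/n\to\infty$ when $m=n\to\infty$; see \cite[Section~5.5]{BMP}. Elekes and R\'onyai \cite{ER} proved this, and Elekes \cite{El} obtained $D=\Omega(n^{5/4})$. Our subject is the following improvement.

\begin{theorem}[Sharir, Sheffer and Solymosi \cite{SSS}]\label{thm:sss}
$D=\Omega\bigl(\min\{m^{2/3}n^{2/3},\,m^2,\,n^2\}\bigr)$.
\end{theorem}

The proof in \cite{SSS} counts pairs of segments of equal length. It bounds their number from below by Cauchy--Schwarz, and from above by applying the Pach--Sharir incidence theorem \cite{PS} to a family of hyperbolas. Theorem~\ref{thm:sss} also follows from the more general results of \cite{PZ,RSS}. The best previous bound that I know of is
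\begin{equation}\label{eq:sz}
D=\Omega\bigl(\min\{m^{3/4}n^{3/4},\,m^2,\,n^2\}\bigr),
\end{equation}
due to Solymosi and Zahl \cite{SZ}, who add a ``proximity'' restriction to the same count; see \cite{DS} for a recent account. Each of these proofs rests on an incidence theorem of Szemer\'edi--Trotter type.

\paragraph{What is new.}
We prove the following from first principles.

\begin{theorem}\label{thm:main}
If $m\le n$, then $D\ge m\sqrt n/40$.
\end{theorem}

This gives Theorem~\ref{thm:sss} at full strength. Indeed, by symmetry we may assume $m\le n$, and
\[
m\sqrt n=\bigl(m^{2/3}n^{2/3}\bigr)^{3/4}\bigl(m^2\bigr)^{1/4}\ \ge\ \min\{m^{2/3}n^{2/3},\,m^2\}.
\]
For $m=n$, Theorem~\ref{thm:main} also recovers the exponent $3/2$ in \eqref{eq:sz}.

The whole proof is in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} compares it with earlier arguments. The appendix is not needed for Theorems~\ref{thm:sss} and~\ref{thm:main}. It shows that if one does allow an incidence theorem, the same construction removes the terms $m^2$ and $n^2$ from \eqref{eq:sz}.

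\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A circle meets a line in at most two points, so $D\ge n/2$. This settles the case $m\le2$. Assume $m\ge3$ and put $k=\lceil m/2\rceil-1$, so that $m/4\le k\le m/2$.

Identify each line with $\R$, using signed distance from $\ell_1\cap\ell_2$. Orient $\ell_1$ so that at least half of $A$ is nonnegative, and choose elements $0\le a_0<a_1<\dots<a_k$ of $A$. The squared distance between $a\in\ell_1$ and $b\in\ell_2$ is
\[
f(a,b)=a^2-2sab+b^2,
\]
where $s$ is the cosine of the angle between the oriented lines. By hypothesis, $0<|s|<1$. Let $\Delta=f(A\times B)$, so that $|\Delta|=D$. We bound from below and from above the size of the set
\[
E=\{\gamma_i(b): 1\le i\le k,\ b\in B\}\subseteq\Delta^2,
\qquad\text{where}\quad
\gamma_i(t)=\bigl(f(a_{i-1},t),\,f(a_i,t)\bigr).
\]

\paragraph{Step 1: $E$ is large.}
If $(u,v)=\gamma_i(t)$, then
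\[
v-u=(a_i-a_{i-1})(a_i+a_{i-1}-2st),
\qquad
v=(t-sa_i)^2+(1-s^2)a_i^2 .
\]
Since $s\ne0$, the first identity expresses $t$ as a nonconstant affine function of $v-u$. In particular, $\gamma_i$ is injective. Substituting into the second identity gives $v=g_i(v-u)$, where $g_i$ is a quadratic polynomial with minimum value $(1-s^2)a_i^2$.

Since $s^2\neq1$, these minima are distinct. So for $i\ne j$ the polynomial $g_i-g_j$ is nonzero and has at most two roots. A common point $(u,v)$ of the parabolas $\gamma_i(\R)$ and $\gamma_j(\R)$ is determined by $v-u$, which must be one of these roots. Hence there are at most two common points.

Thus $E$ is the union of $k$ sets $\gamma_i(B)$ of size $n$, any two of which share at most two elements. As $k\le m/2\le n/2$,
\begin{equation}\label{eq:lower}
|E|\ \ge\ kn-2\binom k2\ \ge\ \frac{kn}2 .
\end{equation}

\paragraph{Step 2: $E$ is small.}
List $\Delta$ as $\delta_1<\dots<\delta_D$, and define $\gap(\delta_j,\delta_{j'})=|j-j'|$. Fix $b\in B$. Since $f(a,b)$ is convex in $a$, the sequence $f(a_0,b),\dots,f(a_k,b)$ is nonincreasing up to its smallest term and nondecreasing afterwards. On each of these two stretches, the gaps between consecutive terms telescope to at most $D$. Summing over $b$ gives
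\begin{equation}\label{eq:gaps}
\sum_{b\in B}\ \sum_{i=1}^k\gap\gamma_i(b)\ \le\ 2Dn .
\end{equation}
So at most $2D\sqrt n$ elements of $E$ have gap greater than $\sqrt n$. In all of $\Delta^2$, at most $D(2\sqrt n+1)\le3D\sqrt n$ elements have gap at most $\sqrt n$. Therefore
\begin{equation}\label{eq:upper}
|E|\ \le\ 5D\sqrt n .
\end{equation}

Comparing \eqref{eq:lower} and \eqref{eq:upper} gives $D\ge k\sqrt n/10\ge m\sqrt n/40$. \qed

\section{Relation to earlier arguments}\label{sec:remarks}

Step 2 adapts an idea from the study of sumsets, due to Solymosi \cite{So} and to Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}. They prove $|X+Y|=\Omega(|X||Y|^{1/2})$ when $X=\{x_0<x_1<\cdots\}$ has distinct consecutive differences. Their observation is that the pairs $(x_{i-1}+y,\,x_i+y)$ are all distinct, and that most of them have a small gap in $X+Y$. Those pairs lie on disjoint parallel lines. The new point here is that the corresponding pairs of squared distances lie on parabolas that meet at most twice, whatever the spacing of $A$, and that this is as good as disjointness.

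Closeness in the ordering is also the basis of the proximity method \cite{SZ}. There, as in \cite{SSS}, one compares two segments of equal length. This produces many curves with few points on each, and a Szemer\'edi--Trotter type theorem is used to control their overlaps. We instead compare two neighbouring segments with a common endpoint. This produces at most $n/2$ curves with $n$ points on each, so the trivial estimate \eqref{eq:lower} loses only a factor of two. That is why no incidence theorem has to be cited or reproved, and why no crossing lemma, cell decomposition or count of quadruples appears.

\appendix
\section{A by-product for unbalanced sets}

\begin{theorem}\label{thm:unbalanced}
For all $m,n\ge1$ we have $D=\Omega(m^{3/4}n^{3/4})$.
\end{theorem}

This improves on both \eqref{eq:sz} and the trivial bound $D\ge\max\{m,n\}/2$ when one cardinality is the $\theta$-th power of the other, with $5/3<\theta<3$. The argument is in the spirit of \cite{SZ}, with the roles of the variables permuted.

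Here, and only here, we use the Pach--Sharir theorem \cite{PS}, in the following form. \emph{There is a constant $C\ge1$ with this property. Suppose that any two of $k$ simple plane curves share at most four points, and any two points lie on at most four of the curves. Then every finite point set $P$ has at most $C(|P|^{2/3}k^{2/3}+|P|+k)$ incidences with the curves.}

\begin{proof}[Proof of Theorem~\ref{thm:unbalanced}]
This time name the sets so that $m\ge n$. Since $D\ge m/2$, we may assume $n\ge4C$. Define $k$, $a_i$ and $\gamma_i$ as in Section~\ref{sec:proof}. As before, the maps $\gamma_i$ are injective, the parabolas $\gamma_i(\R)$ meet pairwise in at most two points, and \eqref{eq:gaps} holds. None of these facts used $m\le n$.

We claim that two given distinct points lie on at most four of the parabolas. Suppose they are $\gamma_i(y-q)$ and $\gamma_i(y+q)$, and write $a_{i-1}=x-p$ and $a_i=x+p$. Then $pq\ne0$. The four coordinates of the two points are
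\[
f(x+\epsilon p,\,y+\eta q)=f(x,y)+p^2+q^2+2\epsilon p(x-sy)+2\eta q(y-sx)-2\epsilon\eta spq,
\]
for $\epsilon,\eta\in\{-1,1\}$. Taking signed sums, and using $s\neq0$, we see that the two points determine
\[
c_0=f(x,y)+p^2+q^2,\qquad c_1=p(x-sy),\qquad c_2=q(y-sx),\qquad c_3=pq\ne0 .
\]
The numbers $X=px$ and $Y=py$ satisfy $X-sY=c_1$ and $Y-sX=c_2p^2/c_3$. As $s^2\ne1$, this system gives $X=X(p)$ and $Y=Y(p)$ as polynomials of degree at most two, whose coefficients depend only on $s,c_1,c_2,c_3$. Multiplying the equation for $c_0$ by $p^2$ gives
\[
f\bigl(X(p),Y(p)\bigr)+p^4+c_3^2-c_0p^2=0 .
\]
The left side is a polynomial in $p$ of degree at most four. It is positive at $p=0$, because $f\ge0$. So there are at most four possible values of $p$, and each determines $a_i=X(p)/p+p$. This proves the claim.

Let $P$ be the set of elements of $\Delta^2$ with gap at most $4D/k$. Since $k\le m/2\le D$,
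\[
|P|\le D(8D/k+1)\le 9D^2/k .
\]
By \eqref{eq:gaps}, at least half of the $kn$ pairs $(i,b)$ satisfy $\gamma_i(b)\in P$, and these pairs give distinct incidences. Hence
\[
kn/2\le C\bigl(|P|^{2/3}k^{2/3}+|P|+k\bigr).
\]
Using $n\ge4C$ and then $k\ge m/4\ge n/4$, we get
\[
|P|=\Omega\bigl(\min\{k^{1/2}n^{3/2},\,kn\}\bigr)=\Omega(k^{1/2}n^{3/2}).
\]
Therefore $D^2\ge k|P|/9=\Omega(m^{3/2}n^{3/2})$.
\end{proof}

\end{document}
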